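\documentclass[12pt,a4paper]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ab}{{\rm Ab}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Semisimple Lie algebras and enumerable families]{Semisimple Lie algebras and recursively enumerable families of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
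For a semisimple Lie algebra $\fg$ in characteristic zero we show that every exact sequence splits in the abelian category of pp-pairs of its finite-dimensional representations. This extends Herzog's von Neumann regular extension of $U(\fsl_2)$ to every $\fg$. For split $\fg$ of rank at least two we then show that the families of modules which can be uniformly defined in the irreducible representations are, apart from the zero module, exactly the recursively enumerable ones. Hence the theory of finite-dimensional $\fg$-modules is undecidable whenever $\dim\fg>3$.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{H}, Herzog studied the finite-dimensional representations of $\fsl_2(k)$, for $k$ algebraically closed of characteristic zero, as a single family. Each of them is completely understood. However, a matrix over the enveloping algebra $U$ acts on all of them, and one can ask how its kernel and image behave as the representation varies.

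The subspaces which arise in this way are given by {\it pp formulas}, that is, by projections of finite systems of $U$-linear equations. The operators whose graph is given, in all finite-dimensional representations, by one such formula form a ring $U'$ containing $U$, the ring of {\it definable scalars}.\\

\noindent {\bf Theorem {\rm (Herzog)}.} {\it For $\fsl_2(k)$ the ring $U'$ is von Neumann regular, the inclusion $U\to U'$ is an epimorphism of rings, and the skew field of fractions of $U$ is a simple $U'$-module.}\\

Herzog uses $U'$ to axiomatise the first-order theory of the finite-dimensional representations, whose models he calls pseudo-finite dimensional.

In \cite{LM}, L'Innocente and Macintyre take up the decision problem for this theory. They relate it to integral points on curves, and they expect it to be decidable, subject to conjectures in diophantine geometry. As they recall, the theory of {\it all} $\fsl_2(k)$-modules is undecidable, by work of Prest and Puninski. Later, in \cite{HL}, Herzog and L'Innocente show that the dimension of a pp-definable quotient in the $n$-th simple module is a primitive recursive function of $n$.

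The regularity of $U'$ and the decision problem both make sense for any semisimple Lie algebra $\fg$. In rank at least nine, undecidability follows from Matiyasevich's theorem on nine unknowns \cite{Jo}: let a polynomial in the simple coroots act on highest weight vectors, as is done with Euler operators in \cite{DL}. Apart from this remark, we know of no answer to either question in rank greater than one.\\

We answer both, and we determine what can be defined in the irreducible representations. Let $\cA(\fg)$ be the abelian category of pp-pairs for the finite-dimensional $\fg$-modules, which is a Serre quotient of Freyd's free abelian category on $U=U(\fg)$. For a $k$-algebra $\Lambda$, a {\it $\Lambda$-module in} $\cA(\fg)$ is an object $I$ together with a homomorphism of $k$-algebras $\Lambda\to\End(I)$. It turns each finite-dimensional $\fg$-module $V$ into a finite-dimensional $\Lambda$-module $I(V)$, by formulas which do not depend on $V$.

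Suppose that $\Lambda$ has $r<\infty$ generators. Call a set of isomorphism classes of finite-dimensional $\Lambda$-modules {\it recursively enumerable} if some algorithm lists $r$-tuples of matrices, over one finitely generated subfield of $k$, which represent exactly these classes.\\

\noindent {\bf Theorem.} {\it Let $\fg$ be a semisimple Lie algebra over a field $k$ of characteristic zero.
\begin{itemize}
\item[(a)] Every short exact sequence in $\cA(\fg)$ splits. The ring $U'$ is von Neumann regular, $U\to U'$ is an injective epimorphism of rings, and the $U'$-modules form the definable category generated by the finite-dimensional $\fg$-modules. The skew field of fractions of $U$ is a quotient ring of $U'$.
\item[(b)] Let $\fg$ be split of rank at least two. Let $\Lambda$ be a finitely generated $k$-algebra and let $\cM$ be a set of isomorphism classes of finite-dimensional $\Lambda$-modules with $0\in\cM$. There is a $\Lambda$-module $I$ in $\cA(\fg)$ such that
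$$\cM=\{\,I(V) : V \mbox{ a simple finite-dimensional $\fg$-module}\,\}$$
if and only if $\cM$ is recursively enumerable.
\item[(c)] Let $\dim\fg>3$. For every recursively enumerable set $S$ of positive integers there is a pp formula $\theta(x,y)$ such that, for $s\geq1$, the sentence
$$\forall x\,\big(\theta(x,sx)\rightarrow x=0\big)$$
holds in all finite-dimensional $\fg$-modules if and only if $s\notin S$. So the theory of these modules is undecidable and has no recursively enumerable axiomatisation.
\end{itemize}}

\medskip

Thus, for example, all the finite-dimensional representations of a wild quiver over $\Q$ are obtained from the irreducible representations of $\fsl_3(\Q)$ by one finite list of formulas. Part (b) is false for $\fsl_2$, so its hypothesis on the rank is sharp. We do not settle the decision problem for $\fsl_2$ and its forms, which are the only remaining cases. We do show that an algorithm for $\fsl_2$ would also decide whether a holonomic sequence has a zero.

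The idea of finding complements by dualising a pp formula and twisting it by an anti-involution of $U$ is Herzog's. We apply it to an anisotropic hermitian form, so that no explicit knowledge of the representations is needed. Orthogonal projections are used in a similar way for $*$-regular closures, and over $\C$ the existence of some regular epimorphic extension of $U$ can also be read from \cite[\S 6]{JZ}. For (b) we use Minsky's coding of counters by exponents of primes \cite{M}. A finite-dimensional module has room for only part of a computation, and the work lies in discarding the incomplete ones. We do this by letting a computation accumulate a scalar, which is then compared with the highest weight.\\

Section 1 introduces $\cA(\fg)$ and proves (a). Section 2 proves (b) and (c) and ends with the case of $\fsl_2$.

\subsection*{Notation} Modules are left modules and $0\in\N$. A split $\fg$ comes with a Chevalley basis, spanning a $\Q$-form $\fg_\Q$. For a positive root $\gamma$ we write $e_\gamma,h_\gamma,f_\gamma$ for the corresponding $\fsl_2$-triple. The simple module with dominant integral highest weight $\lambda$ is $V_\lambda$. From now on ``simple'' includes ``finite-dimensional''.

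\section{The abelian category of a semisimple Lie algebra}

We recall the abelian category attached to a module and apply it to the sum of the simple $\fg$-modules. We then show that definable subspaces have definable complements.

\subsection{The category of pp-pairs}
Let $R$ be a ring. A {\it pp formula} $\phi(x)$ has the form
$$\exists y\ (Ax=By)$$
where $x$ and $y$ are columns of variables and $A$, $B$ are matrices over $R$. Its solution set in a module $W$ is denoted by $\phi(W)$. Up to equivalence, pp formulas are closed under conjunction, sum and existential quantification, and solution sets commute with direct sums. A {\it pp-pair} $\phi/\psi$ consists of two pp formulas with $\psi(W)\subseteq\phi(W)$ for all $W$. It is {\it closed} on $W$ if $\psi(W)=\phi(W)$.

Freyd's free abelian category $\Ab(R)$ has an object $H$ with an action of $R$, and the following universal property \cite{F}. If $R$ acts on an object $I$ of an abelian category $\cB$, then there is an exact functor $\Ab(R)\to\cB$, unique up to isomorphism, taking $H$ with its action to $I$. One can realise $\Ab(R)$ as the category of finitely presented functors from finitely presented $R$-modules to abelian groups. It is also the category of pp-pairs \cite[10.2.30]{P}, with $H$ the pair $(x=x)/(x=0)$ in one variable. We need the following description of its quotients.

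\begin{theorem}[{see \cite[\S\S 1.2, 2.1]{BVP}}]\label{general}
Let $M$ be an $R$-module and let $\cA(M)$ be the quotient of $\Ab(R)$ by the Serre subcategory of pairs which are closed on $M$.
\begin{itemize}
\item[(i)] The objects of $\cA(M)$ are the pp-pairs. Its morphisms are the maps between the groups $\phi(M)/\psi(M)$ which are defined by pp formulas. Evaluation at $M$ is exact and faithful.
\item[(ii)] Let $\langle M\rangle$ be the definable category generated by $M$, that is, the full subcategory of modules on which all pairs closed on $M$ are closed. Then $F\mapsto F(H)$ is an equivalence from the category of exact functors $\cA(M)\to\Ab$ to $\langle M\rangle$.
\end{itemize}
\end{theorem}

Now take $R=U$ and let $M$ be the direct sum of one copy of each simple $\fg$-module. We set
$$\cA(\fg):=\cA(M),\qquad U':=\End_{\cA(\fg)}(H).$$
By Weyl's theorem, a pair is closed on $M$ if and only if it is closed on all finite-dimensional modules. By a theorem of Harish-Chandra, $M$ is a faithful $U$-module \cite[2.5.7]{D}.

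A family of subspaces of $V^n$, for $V$ ranging over the simple modules, is {\it definable} if it is given by one pp formula. A family of linear maps between definable subspaces is {\it definable} if its graph is. Linear combinations, composites, matrices, kernels and images of definable maps are definable. So is the inverse of a definable map which is bijective for every $V$.

For a field extension $k'$ of $k$ we have $\phi(V\otimes k')=\phi(V)\otimes k'$. If $\fg$ is split then its simple modules come from those of $\fg_\Q$ by extension of scalars. Hence subspaces and maps which are definable for $\fg_\Q$ remain definable for $\fg$.

\subsection{Orthogonal complements}
Call an involution $a\mapsto\bar a$ of $k$, possibly the identity, {\it definite} if $\sum_i a_i\bar a_i=0$ implies that all $a_i$ are zero. The identity of $\Q$ is definite. An algebraically closed field of characteristic zero has a definite involution, because by the Artin--Schreier theory it is obtained by adjoining $\sqrt{-1}$ to a real closed field.

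Suppose that $\fg$ is split and that $k$ has a definite involution. Let $u\mapsto u^*$ be the semilinear anti-involution of $U$ which, for each simple root $\alpha$, exchanges $e_\alpha$ with $f_\alpha$ and fixes $h_\alpha$. Every simple $\fg_\Q$-module has a positive definite symmetric bilinear form with
$$(uv,w)=(v,u^*w)$$
(see \cite[Theorem 11.7]{K}). Extend it to a hermitian form on $V_\lambda$, and to $V_\lambda^n$ by orthogonal sum. There is an orthogonal basis on which the form takes positive integer values, so the form is anisotropic. Distinct weight spaces are orthogonal, since $h_\alpha^*=h_\alpha$.

\begin{lemma}\label{perp}
In this situation the orthogonal complement of a definable subspace is definable, and it is a direct complement.
\end{lemma}
\begin{proof}
Let $\phi$ be $\exists y\,(Ax=By)$, so that $\phi(V)=A^{-1}(\im B)$. Write $A^*$ for the transpose of $A$ with $*$ applied to its entries. It acts as the adjoint of $A$, so
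$$\phi(V)^\perp=A^*\big((\im B)^\perp\big)=A^*(\ker B^*).$$
This is the solution set of $\exists z\,(x=A^*z\wedge B^*z=0)$. The form is anisotropic and $V$ is finite-dimensional, so $V^n=\phi(V)\oplus\phi(V)^\perp$.
\end{proof}

\begin{prop}\label{complement}
For every $k$ and $\fg$, each definable subspace of $V^n$ has a definable direct complement.
\end{prop}
\begin{proof}
Let $\phi$ define the subspace. Lemma \ref{perp}, applied over an algebraic closure $\bar k$, gives a formula $\phi'$ which is complementary to $\phi$ in all finite-dimensional $\fg\otimes\bar k$-modules. The coefficients of $\phi'$ lie in $U\otimes k'$ for a finite extension $k'$ of $k$. Then, for every simple $\fg$-module $V$,
$$(V\otimes k')^n=(\phi(V)\otimes k')\oplus\phi'(V\otimes k').$$
Let $E$ be the projection onto the first summand. It is defined by a pp formula over $U\otimes k'$.

Choose a $k$-basis of $k'$, of length $d$ say, whose first element is $1$. This identifies $V\otimes k'$ with $V^d$, and each element of $U\otimes k'$ then acts by a matrix over $U$ which does not depend on $V$. So $E$ is a $d\times d$ matrix of definable endomorphisms of $V^n$. Its first diagonal entry has image in $\phi(V)$ and is the identity on $\phi(V)$. The kernel of this entry is the required complement.
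\end{proof}

\subsection{Proof of the Theorem, part (a)}
Let $\phi/\psi$ be a pair in $n$ variables and let $\psi'$ define a complement of $\psi$. Then $\phi/\psi$ is isomorphic in $\cA(\fg)$ to the subobject $\phi\wedge\psi'$ of $H^n$. By \ref{general}(i) every subobject of $H^n$ is a definable subspace, hence a direct summand by \ref{complement}. It follows that every object is a summand of some $H^n$ and that every monomorphism splits. In particular the kernel and the image of any endomorphism of $H$ are summands, which means that $U'$ is von Neumann regular.

Every additive functor on $\cA(\fg)$ is now exact. As every object is a summand of some $H^n$, evaluation at $H$ identifies the additive functors $\cA(\fg)\to\Ab$ with the $U'$-modules. So \ref{general}(ii) says that restriction along $U\to U'$ is an equivalence from the category of $U'$-modules to the full subcategory $\langle M\rangle$ of $U$-modules. A ring homomorphism along which restriction is full is an epimorphism. Ours is injective because $M$ is faithful.

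Let $D$ be the skew field of fractions of the Ore domain $U$. We make two observations about a formula $\chi(x)$ of the form $\exists y\,(Ax=By)$, in $n$ free variables.

First, if $\chi(M)=0$ then $\chi(D)=0$. Otherwise $Ax=By$ has a solution in $D$ with $x\neq0$. Clearing denominators on the right, we may take its entries in $U$. Choose $v\in M$ with $xv\neq0$. Then $xv\in\chi(M)$, a contradiction.

Second, if $\chi(M)=M^n$ then $\chi(D)=D^n$. Otherwise there is a row $c$ over $D$ with $cB=0$ and $cA\neq0$. Clearing denominators on the left, we may take its entries in $U$. Then $cA$ kills $\chi(M)=M^n$, although $M$ is faithful.

Now let $\phi/\psi$ be closed on $M$ and let $\psi'$ be as above. Applying these observations to $\phi\wedge\psi'$ and to $\psi+\psi'$ we get
$$\phi(D)\cap\psi'(D)=0,\qquad \psi(D)+\psi'(D)=D^n,$$
and therefore $\phi(D)=\psi(D)$. So $D$ lies in $\langle M\rangle$ and is a $U'$-module. Right multiplications on $D$ are $U$-linear, hence $U'$-linear, so $U'$ acts through a ring homomorphism $U'\to D$ extending the inclusion of $U$. Its image is a regular ring, so it contains the inverses of the nonzero elements of $U$ and is all of $D$. This proves (a).

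\section{Enumerable families via counter programs}

In \ref{secinterval}--\ref{secproof}, $\fg$ is split of rank at least two. We find a definable subspace with a basis indexed by $1,\dots,N$, on which multiplication and division of the index by a fixed number are definable. We then run programs on this subspace.

\subsection{A definable interval}\label{secinterval}
We choose a simple root $\alpha$, an element $\zeta$ of the Cartan subalgebra with $\alpha(\zeta)=0$, and a semisimple subalgebra $\fs$ containing $e_\alpha$ and two commuting elements $X=f_\alpha$ and $Y$. There are two cases.

Suppose first that $\fg\neq\fsl_3$. Then there are a simple root $\alpha$, a positive root $\beta\neq\alpha$ and a dominant integral weight $\omega$ such that neither of $\alpha\pm\beta$ is a root and $\omega(h_\alpha)=\omega(h_\beta)=1$. Indeed, if the Dynkin diagram has two vertices which are not adjacent, take these for $\alpha$ and $\beta$, and let $\omega$ be the sum of their fundamental weights. Otherwise the type is $B_2$ or $G_2$. For $B_2$, with roots $\pm\varepsilon_i$ and $\pm\varepsilon_1\pm\varepsilon_2$, take
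$$\alpha=\varepsilon_1-\varepsilon_2,\qquad\beta=\varepsilon_1+\varepsilon_2,\qquad\omega=\varepsilon_1.$$
For $G_2$, with short simple root $\alpha$ and long simple root $\alpha'$, take $\beta=3\alpha+2\alpha'$ and $\omega=2\alpha+\alpha'$. The triples of $\alpha$ and $\beta$ commute and span a subalgebra $\fs\cong\fsl_2\times\fsl_2$. Put $Y=f_\beta$ and $\zeta=h_\beta$.

For $\fg=\fsl_3$, with simple roots $\alpha$ and $\alpha'$, put $\fs=\fg$ and $\zeta=h_\alpha+2h_{\alpha'}$, and let $\omega$ be the fundamental weight of $\alpha$. In terms of matrix units, $e_\alpha=E_{12}$ and $X=E_{21}$, and we put $Y=E_{31}$.

In both cases $\lambda(\zeta)\in\N$ for every dominant integral $\lambda$. For $V=V_\lambda$, with highest weight vector $v$, define
$$N=N(V):=\begin{cases}\lambda(h_\alpha)&\mbox{if }\lambda(\zeta)=\lambda(h_\alpha),\\ 0&\mbox{otherwise.}\end{cases}$$
Let $L(V)$ be the span of the linearly independent vectors
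$$v_z:=X^zv\qquad(1\leq z\leq N).$$
Every $N\in\N$ occurs, namely for $\lambda=N\omega$. Put $Z=\frac12(\zeta-h_\alpha)$. Then
\begin{equation}\label{diag}
Zv_z=z\,v_z,\qquad \zeta v_z=N\,v_z .
\end{equation}

\begin{lemma}\label{line}
The subspace $L$ is definable.
\end{lemma}
\begin{proof}
Let $\fn$ be the span of the $e_\gamma$ for the positive roots $\gamma\neq\alpha$. It is the nilradical of a parabolic subalgebra, so the definable subspace $V^{\fn}$ of vectors killed by $\fn$ is the simple module generated by $v$ for the Levi factor. Thus $V^{\fn}$ has basis $X^zv$ for $0\leq z\leq m$, where $m=\lambda(h_\alpha)$. On this space $C=h_\alpha^2+2h_\alpha+4f_\alpha e_\alpha$ acts by $m(m+2)$ and $\zeta$ acts by $\lambda(\zeta)\geq0$. Hence
$$\{x\in V^{\fn} : Cx=\zeta(\zeta+2)x\}$$
is $V^{\fn}$ if $\lambda(\zeta)=m$ and is zero otherwise. Its image under $Z$ is $L(V)$.
\end{proof}

\begin{prop}\label{mult}
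For every integer $q\geq2$ the following endomorphisms of $L$ are definable:
$$\mu_qv_z=\begin{cases}v_{qz}&\mbox{if }qz\leq N,\\0&\mbox{otherwise,}\end{cases}
\qquad
\delta_qv_z=\begin{cases}v_{z/q}&\mbox{if }q\mid z,\\0&\mbox{otherwise.}\end{cases}$$
\end{prop}
\begin{proof}
We may assume that $k=\Q$. We claim that, for $x,y\in L(V)$, we have $y=\mu_qx$ if and only if
\begin{equation}\label{graph}
\exists u,w,w'\ \big(e_\alpha u=0\,\wedge\, x-u=(Y-X)w\,\wedge\, y-u=(Y-X^q)w'\big).
\end{equation}
There is nothing to prove if $N=0$, so let $N\geq1$. Let $G$ be the $\fs$-submodule of $V$ generated by $v$. It contains $L(V)$ and is a direct summand of $V$ as an $\fs$-module. So if \eqref{graph} has a solution in $V$ then it has one in $G$.

If $\fg\neq\fsl_3$ then $G$ is the tensor product of two simple $\fsl_2$-modules of highest weight $N$. As a $\Q[X,Y]$-module it is
$$\Q[X,Y]/(X^{N+1},Y^{N+1}),$$
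with generator $v$. If $\fg=\fsl_3$ then $\lambda=N\omega$. So $G=V$ is the space of forms of degree $N$ in $x_1,x_2,x_3$, with $v=x_1^N$ and $E_{ij}=x_i\,\partial/\partial x_j$. As a $\Q[X,Y]$-module it is
$$\Q[X,Y]/(X,Y)^{N+1},$$
again with generator $v$. In both cases the kernel of $e_\alpha$ on $G$ is $\Q[Y]v$. Also, for every $a\geq1$, the substitution $Y\mapsto X^a$ gives an isomorphism
$$G/(Y-X^a)G\ \cong\ \Q[X]/(X^{N+1}).$$

Write $x=p_1(X)v$, $u=p_2(Y)v$ and $y=p_3(X)v$, with polynomials of degree at most $N$. The second equation of \eqref{graph} can be solved for $w$ exactly when $p_2=p_1$. The third can be solved for $w'$ exactly when $p_3(X)\equiv p_2(X^q)$ modulo $X^{N+1}$. This proves the claim.

The vectors $v_z$ have distinct weights, so they are orthogonal. By \ref{perp} the subspaces
$$L_1=L\cap(\ker\mu_q)^\perp,\qquad L_2=L\cap(\im\mu_q)^\perp$$
are definable. They are spanned by the $v_z$ with $qz\leq N$ and by the $v_z$ with $q\nmid z$, respectively. For $x\in L$ we have $y=\delta_qx$ if and only if $y\in L_1$ and $x-\mu_qy\in L_2$.
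\end{proof}

We also use $\pi_q:=1-\mu_q\delta_q$, which kills $v_z$ if $q\mid z$ and fixes it otherwise.

\subsection{Weighted programs}
A {\it program} has $m\geq2$ counters $n_1,\dots,n_m$ with values in $\N$, a finite set $\Sigma$ of states, including distinct states ${\sf in}$ and ${\sf out}$, and finitely many transitions. A transition has a source state different from ${\sf out}$, a target state, a {\it weight} in $k$, and an action of one of four kinds:
\begin{itemize}
\item[(1)] do nothing;
\item[(2)] add $1$ to $n_l$;
\item[(3)] subtract $1$ from $n_l$, which is allowed only if $n_l>0$;
\item[(4)] do nothing, which is allowed only if $n_l=0$.
\end{itemize}
Several transitions may be allowed at the same time. A {\it run} on $(t,j)\in\N^2$ is a finite sequence of consecutive allowed transitions, starting in the state ${\sf in}$ with counters $(t,j,0,\dots,0)$. Its weight is the product of the weights of its transitions. It is {\it complete} if it ends in ${\sf out}$.

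We require of a program $P$ that there be only finitely many runs on each $(t,j)$, and that complete runs end with $n_3=\dots=n_m=0$. The greatest length $\tau_P(t,j)$ of a run on $(t,j)$ is then a computable function. The program acts on the vector space with basis the symbols $[t,j]$, by
$$P[t,j]=\sum(\mbox{weight of the run})\,[n_1,n_2].$$
Here the sum is over the complete runs on $(t,j)$, and $n_1,n_2$ are the final values.

We use the standard fact that every total computable function can be computed by a deterministic counter machine which keeps its arguments and clears its working counters \cite[Chapter 11]{M}. Transitions have weight $1$ unless another weight is specified.

\begin{lemma}\label{programs}
Let $\kappa_1,\dots,\kappa_p\in k$. Suppose that an algorithm produces from $(t,j)$ a finite, possibly empty, list of tuples $(a_1,\dots,a_p,t',j')$ of natural numbers. Then there is a program with exactly one complete run on $(t,j)$ for each entry of the list, contributing the term $\kappa_1^{a_1}\cdots\kappa_p^{a_p}[t',j']$.
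\end{lemma}
\begin{proof}
Compute the length $\ell$ of the list in a spare counter. Enter a loop which subtracts $1$ from this counter and then either repeats or exits. For each $i$ with $0\leq i<\ell$ there is exactly one way to exit with the value $i$. From there on the program is deterministic. It computes the entry of the list with index $i$ and counts each $a_l$ down to zero, with weight $\kappa_l$ on each subtraction. Finally it puts $t',j'$ in the first two counters and clears the others.
\end{proof}

For programs with $m$ counters, fix distinct primes $q_0,q_1,\dots,q_m$ with $q_1=2$ and $q_2=3$, and let $Q$ be their product. The exponent of $q_0$ will count the steps of a run.

\begin{prop}\label{simulate}
For each program $P$ with $m$ counters there is a definable endomorphism $\hat P$ of $L$ with the following properties. Let $1\leq z\leq N$, and let $t$ and $j$ be the exponents of $2$ and $3$ in $z$.
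\begin{itemize}
\item[(i)] If there is at most one complete run on $(t,j)$, and $P[t,j]=c\,[t,j]$, then $\hat Pv_z$ is either $0$ or $c\,v_z$.
\item[(ii)] If $z=2^t3^j$ and $z\,Q^{\tau_P(t,j)}\leq N$, then $\hat Pv_z$ is obtained from $P[t,j]$ by replacing each $[t',j']$ with $v_{2^{t'}3^{j'}}$.
\end{itemize}
\end{prop}
\begin{proof}
To actions of the four kinds attach the operators $1$, $\mu_{q_l}$, $\delta_{q_l}$ and $\pi_{q_l}$, respectively. Define an endomorphism $T$ of $L^\Sigma$ as follows. Its entry from a state $s$ to a state $s'$ is the sum of $\kappa\,\mu_{q_0}O$ over the transitions from $s$ to $s'$, where $\kappa$ is the weight and $O$ is the operator of the action.

Each entry of $T$ raises the exponent of $q_0$ in the index by one, so $T$ is nilpotent for every $V$. Hence $(1-T)^{-1}=\sum_{a\geq0}T^a$ is definable. Let $W$ be its entry from ${\sf in}$ to ${\sf out}$. The operator $\delta_{q_0}$ is nilpotent too, and $\pi_{q_0}(1-\delta_{q_0})^{-1}$ removes all factors $q_0$ from the index of a basis vector. Put
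$$\hat P=\pi_{q_0}(1-\delta_{q_0})^{-1}\;W\;\pi_{q_0}\prod_{l=3}^m\pi_{q_l}.$$

Write $z=2^t3^ju$. If $u$ is not prime to $Q$ then $\hat Pv_z=0$. Otherwise, follow a run on $(t,j)$ and attach to its position after $a$ steps the number
$$u\,q_0^{a}q_1^{n_1}\cdots q_m^{n_m}.$$
Expanding the powers of $T$, we see that $\hat Pv_z$ is the sum of
$$(\mbox{weight of the run})\,v_{2^{n_1}3^{n_2}u}$$
over those complete runs on $(t,j)$ along which these numbers never exceed $N$. This gives (i). One step multiplies the number by at most $Q$, which gives (ii).
\end{proof}

\subsection{Proof of the Theorem, part (b)}\label{secproof}
Fix $r$ generators of $\Lambda$. A $\Lambda$-module $I$ in $\cA(\fg)$ is given by finitely many formulas, and these involve only a finitely generated subfield $K$ of $k$. Rational matrices for $V_\lambda$ can be computed from $\lambda$, and linear algebra over $K$ is effective. So we can compute matrices for $I(V_\lambda)$, and the set of values of $I$ is recursively enumerable.

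Conversely, let $\cM$ be recursively enumerable. Let $M_0,M_1,\dots$ be the modules listed by the algorithm, with repetitions allowed, and put $d_t=\dim M_t$. Choose generators $\kappa_1,\dots,\kappa_p$ of the field of definition which include $-1$, $2$ and $3$. After clearing denominators, the $l$-th generator of $\Lambda$ acts on $M_t$ by a matrix $b_t^{-1}B_{t,l}$. Here $b_t\neq0$ and the entries of $B_{t,l}$ are sums of monomials in the $\kappa_i$, which can be computed from $t$. Put $B_{t,r+1}=b_t\cdot 1$, and number rows and columns from $0$.

By \ref{programs} there are programs $P_0,\dots,P_{r+1}$ which have no complete run on $(t,j)$ if $j\geq d_t$ and which satisfy, for $j<d_t$,
$$P_0[t,j]=2^t3^j\,[t,j],\qquad P_l[t,j]=\sum_{i<d_t}(B_{t,l})_{ij}\,[t,i]\quad(1\leq l\leq r+1).$$
We take $P_0$ to have at most one complete run on each input.

We need one more program, to select a value of $N$ for each $t$. This value must leave room for all the programs, including the new one. Choose a computable function $\sigma$ such that
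$$\sigma(t)\geq t+j+\tau_{P_l}(t,j)\qquad\mbox{for } j<d_t,\ 0\leq l\leq r+1 .$$
Let $P_*$ be a deterministic program which never uses the second counter and acts as follows. It computes $\sigma(t)$ in a spare counter and counts it down to zero. It then moves the content $t$ of the first counter to a spare counter, one unit at a time, and moves it back. Its complete run on $(t,j)$ has a length $s(t)\geq\sigma(t)$ which does not depend on $j$.

Add unused counters so that all these programs have the same number of counters. This fixes $Q$. Only now do we choose the weights of $P_*$. Let $c\geq Q^2$ be a power of $2$. Give weight $3c$ to the transition which decreases the first counter during the move just described, and weight $c$ to all other transitions. Then
$$P_*[t,j]=w(t)\,[t,j],\qquad\mbox{where } w(t)=3^tc^{\,s(t)}.$$
The function $w$ is injective, because $t$ is the exponent of $3$ in $w(t)$. For $j<d_t$ and for each $P$ among $P_0,\dots,P_{r+1},P_*$, both $t+j$ and $\tau_P(t,j)$ are at most $s(t)$. Therefore
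\begin{equation}\label{room}
2^t3^j\,Q^{\tau_P(t,j)}\leq Q^{2s(t)}\leq w(t).
\end{equation}

Consider the definable subspace
$$I:=\ker(Z-\hat P_0)\cap\ker(\zeta-\hat P_*)$$
of $L$. By \eqref{diag} and \ref{simulate}(i), all four operators are diagonal in the basis $(v_z)$. So $I(V)$ is spanned by the basis vectors which it contains.

Suppose that $v_z\in I(V)$, and let $t$ and $j$ be the exponents of $2$ and $3$ in $z$. Since $\hat P_0v_z=z\,v_z\neq0$, part (i) of \ref{simulate} shows that $j<d_t$ and $z=2^t3^j$. Since $\hat P_*v_z=N\,v_z\neq0$, it also shows that $N=w(t)$. Conversely, if $N=w(t)$ and $j<d_t$, then $v_{2^t3^j}\in I(V)$ by \eqref{room} and \ref{simulate}(ii). Thus $I(V)=0$ unless $N(V)=w(t)$ for some $t$. In that case $t$ is unique and $I(V)$ has the basis
$$v_{2^t3^j}\qquad(0\leq j<d_t).$$

By \eqref{room} and \ref{simulate}(ii) again, $\hat P_l$ preserves $I(V)$ for $1\leq l\leq r+1$, and it has the matrix $B_{t,l}$ in this basis. In particular $\hat P_{r+1}$ restricts to an automorphism of $I$. Let the $l$-th generator of $\Lambda$ act on $I$ by the definable map
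$$(\hat P_{r+1}|_I)^{-1}\,\hat P_l|_I .$$
The relations of $\Lambda$ hold on every $I(V)$, so they hold in $\End(I)$ by \ref{general}(i). We have $I(V)\cong M_t$ if $N(V)=w(t)$, and $I(V)=0$ if $N(V)$ is not a value of $w$. Every natural number is of the form $N(V)$, and $0\in\cM$. So the set of values of $I$ is exactly $\cM$, which proves (b).

\begin{cor}
Let $k$ be finitely generated over $\Q$ and let $\fg$ be split of rank at least two. For every finite-dimensional $k$-algebra $\Lambda$ there is a faithful exact functor $\Ab(\Lambda)\to\cA(\fg)$.
\end{cor}
\begin{proof}
The set of all finite-dimensional $\Lambda$-modules is recursively enumerable. Take $I$ as in (b), and let $F:\Ab(\Lambda)\to\cA(\fg)$ be the exact functor given by Freyd's universal property. By uniqueness, $F$ followed by evaluation at $V$ is evaluation at $I(V)$. So an object killed by $F$ vanishes on all finitely presented $\Lambda$-modules, and is zero. An exact functor which kills no nonzero object is faithful.
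\end{proof}

\subsection{Proof of the Theorem, part (c)}
Suppose first that $\fg$ is split. As $\dim\fg>3$, its rank is at least two. Apply (b) to $\Lambda=k[\xi]$ and to the set consisting of $0$ and the modules $k[\xi]/(\xi-s)$ for $s\in S$. The object $I$ constructed above is a definable subspace. Let $\theta(x,y)$ define the graph of the action of $\xi$ on it. Then $\theta(x,sx)$ has a nonzero solution in some simple module if and only if $s\in S$. By Weyl's theorem this is the assertion.

In general, choose an extension $k'$ of $k$, of finite degree $d$, over which $\fg$ splits. Let $\theta'$ be the formula just obtained for $\fg\otimes k'$. As in the proof of \ref{complement}, a basis of $k'$ turns $\theta'$ into a pp formula $\theta$ over $U$, with $x$ and $y$ of length $d$, such that $\theta(V)=\theta'(V\otimes k')$. Every finite-dimensional $\fg\otimes k'$-module $W$ is a quotient of $W\otimes_kk'$, hence a direct summand of it. So $\theta$ has the required property.

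If $S$ is not recursive then its complement is not recursively enumerable. Our sentences vary only in the integer $s$, so the theory is not recursively enumerable either. This completes the proof of the Theorem.

\begin{cor}
If $\fg$ is split of rank at least two then the ring $U'$ has no recursively enumerable presentation.
\end{cor}
\begin{proof}
Take $S$ recursively enumerable but not recursive, and $I$ as above. Let $T\in U'$ act as $\xi$ on $I$ and as zero on a definable complement. For $s\geq1$, the element $T-s$ is a unit of $U'$ if and only if it is bijective on every simple module, that is, if and only if $s\notin S$. Given a recursively enumerable presentation, we could list these $s$ by searching for inverses.
\end{proof}

\subsection{The case of $\fsl_2$}
Let now $\fg=\fsl_2(k)$, with basis $e,h,f$ and Casimir element $C=h^2+2h+4fe$, and let $V_n$ be the simple module of dimension $n+1$. The next statement is essentially contained in \cite{H}. We include its short proof.

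\begin{prop}
For each object $I$ of $\cA(\fsl_2)$ there is $c\in\N$ such that $\dim I(V_n)=cn+O(1)$. Hence part {\rm (b)} of the Theorem fails for $\fsl_2$.
\end{prop}
\begin{proof}
Let $0\neq u\in U$. Its component $u_0$ of highest weight under ${\rm ad}\,h$ has the form $e^dp(h,C)$ or $f^dp(h,C)$ with $p\neq0$. The components of highest weight of the nonzero vectors in $\ker u$ lie in $\ker u_0$, and they span a space of the same dimension as $\ker u$. For all but finitely many $n$ the polynomial $p(h,n(n+2))$ is nonzero, and then $\dim\ker u_0\leq d+\deg p$ on $V_n$. So $u$ has bounded nullity.

Since $U$ is an Ore domain, any matrix over $U$ can be made diagonal by elementary operations and by multiplying rows on the left, and columns on the right, by nonzero elements. Each step changes the rank on $V_n$ by a bounded amount. So this rank is an integer multiple of $n$ up to $O(1)$. The solution set of $\exists y\,(Ax=By)$ has dimension $\dim\ker(A,-B)-\dim\ker B$, and the first statement follows.

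The set of dimensions of the $I(V_n)$ is therefore finite or has bounded gaps. In particular it is never the set of all squares, although this is the set of dimensions of a recursively enumerable set of $k$-modules.
\end{proof}

Finally, let $p_0,\dots,p_r$ be rational polynomials such that $p_0$ has no root in $\N$, and let $b_0,b_1,\dots$ be rational numbers, almost all zero. These data define a sequence by
$$\sum_{l=0}^rp_l(i)\,a_{i-l}=b_i\quad(i\geq0),\qquad a_i=0\quad(i<0).$$
Every holonomic sequence of rational numbers has this form once finitely many terms are dropped. The {\it zero problem} asks whether $a_i=0$ for some $i\geq0$. We know of no algorithm for it. The case of constant coefficients is the Skolem problem, whose decidability has only recently been announced; see for instance \cite{B}.

\begin{prop}
If the sentences with rational coefficients which hold in all finite-dimensional $\fsl_2(k)$-modules form a decidable set, then the zero problem is decidable.
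\end{prop}
\begin{proof}
Let $F$ be the set of negative integer roots of $p_0$. Let $\chi(y)$ be the pp formula which says that $hy=0$ and that there is $x$ with
$$\sum_lp_l(h/2)\,e^lx=\sum_ib_i\,e^iy,\qquad x\in\im(h-2i)\ \mbox{ for }i\in F,\qquad x\in\im f .$$
For odd $n$ we have $\chi(V_n)=0$. For $n=2m$ choose a basis $u_{-m},\dots,u_m$ with $hu_i=2i\,u_i$, and with $eu_i=u_{i+1}$ for $i<m$. Write $y=y_0u_0$ and $x=\sum x_iu_i$. By induction on $i$, the first two conditions on $x$ are equivalent to $x_i=a_iy_0$ for $-m\leq i\leq m$. The third says that $x_m=0$. So $\forall y\,(\chi(y)\rightarrow y=0)$ holds in all finite-dimensional modules if and only if $a_m\neq0$ for every $m\geq0$.
\end{proof}

\end{document}
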